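# η nucleus optical potential to all orders in multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the η nucleus optical potential which hold to all orders in S-wave multiple scattering, with recoil and the Pauli principle treated exactly. They assume that the ηN inelasticity stays above a positive value γ. In a Fermi gas they confine the exact potential to an explicit disc, whose radius is about 10% of the potential for the chiral unitary scattering length. In an arbitrary nucleus they limit the depth of the potential, the width of the levels and the η nucleus scattering length. Published η³He scattering lengths then require $1/\gamma\ge1.5\pm0.3$ fm, almost three times the chiral unitary threshold value.

## 1. Introduction

The S-wave ηN amplitude can be written as

$$f=\frac1{k\cot\delta-ik},\qquad k\cot\delta=\frac1a+\frac{r_0}{2}k^2+\dots \tag{1}$$

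where $\mathrm{Re}\,a>0$ means attraction. Because the πN and ππN channels are open, $k\cot\delta$ is complex. We call $-\mathrm{Im}\,k\cot\delta$ the inelasticity. It equals $k\sigma_{\rm abs}/\sigma_{\rm el}$ above threshold and $\mathrm{Im}\,a/|a|^2$ at threshold.

The optical potential $U=\Pi_\eta/2m$ is usually built by summing an in-medium version of $f$ over the Fermi sea. Inoue and Oset [1] did this self-consistently in a chiral unitary model with $a=0.264+i0.245$ fm. They obtained $U=-54-i29$ MeV at normal density, which leads to levels more than 30 MeV wide [2]. Cieplý, Friedman, Gal and Mareš [3] refined the treatment of subthreshold energies and, with other amplitudes, found widths of about 2 MeV.

Both calculations sum a selected class of diagrams, and the size of the remainder is unknown. Few-body equations [4] avoid this problem, but only for the lightest nuclei and for one interaction at a time. The input is uncertain too, with $\mathrm{Re}\,a$ ranging from 0.2 to 1.0 fm [3].

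In this paper we bound the sum of all the diagrams. Our main results are the enclosure (12) of the potential in nuclear matter, and the inequalities (17)–(19), which hold for any mass number and any nuclear force. The first step, eq. (5), is a many-body version of the argument of Miller et al. [5] for the optical response of lossy materials. The second uses the classical inclusion circles of continued fractions [6]. To our knowledge, the resulting bounds for meson-nucleus systems are new.

## 2. Our model

We use nonrelativistic kinematics. The η and nucleon masses are $m$ and $M$, their reduced mass is $\mu$, and we put $g=2\pi/\mu$ and $\xi=m/(m+M)$. Let $H_0$ be the η kinetic energy plus the nuclear Hamiltonian, with arbitrary nuclear forces. The energy $E$ is measured from the threshold for an η and the nuclear ground state $\Psi_0$. We take

$$H=H_0-g\,C^\dagger D^{-1}C,\qquad C=\frac1{\sqrt\Omega}\sum_{\vec p,\vec q,\sigma}d^\dagger_{\vec p+\vec q,\sigma}\,a_{\vec p\sigma}\,b_{\vec q}. \tag{2}$$

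Here $a$ and $b$ annihilate a nucleon and the η, and $\sigma$ runs over the four spin-isospin states. The label $d$ stands for an ηN pair at one point, and $D(E)$ acts on this pair and the $A-1$ spectators.

We work in a volume $\Omega$ with a cut-off $\Lambda$ on the nucleon momenta. The inequalities below hold for every $\Omega$ and $\Lambda$, and therefore for every limiting value. On a single nucleon, $D=2\Lambda/\pi+k\cot\delta$ reproduces eq. (1) as $\Lambda\to\infty$.

With $\mathrm{Im}\,X=(X-X^\dagger)/2i$, our assumption is

$$W\equiv-\mathrm{Im}\,D\ \ge\ \gamma>0 . \tag{3}$$

This covers a complex scattering length with a real effective range. It covers $N^*(1535)$ dominance with a constant πN width, any real $N^*$-nucleus interaction, and absorption through $N^*N\to NN$. In a coupled-channel model, $-gD^{-1}$ is the ηN kernel left after the other channels, dressed or not, have been eliminated.

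As with any complex potential, eq. (3) refers to the low-energy effective interaction. The true inelasticity vanishes at the πN threshold, about 400 MeV lower. Higher partial waves and η couplings which bypass the vertex $C$ are not included.

The Born series of eq. (2) sums to

$$T=-g\,C^\dagger\mathcal M^{-1}C,\qquad \mathcal M=D-g\,C\,(H_0-E-i0)^{-1}C^\dagger . \tag{4}$$

The exact optical potential [7] is the ground-state matrix element of the same series with $\Psi_0$ excluded from intermediate states. It is given by eq. (4) with $\mathcal M$ replaced by $\mathcal M_Q$, in which the propagator carries the projector $Q=1-|\Psi_0\rangle\langle\Psi_0|$.

The propagator has a non-negative imaginary part, so $-\mathrm{Im}\,\mathcal M\ge W$ and $\mathcal M$ is invertible. For any vector $\varphi$, put $x=\mathcal M^{-1}\varphi$ and $z=\langle\varphi|x\rangle$. Then $\mathrm{Im}\,z=-\mathrm{Im}\langle x|\mathcal M|x\rangle\ge\langle x|W|x\rangle$, and the Schwarz inequality gives

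$$|z|^2\le\langle\varphi|W^{-1}|\varphi\rangle\,\mathrm{Im}\,z\le\frac{\|\varphi\|^2}{\gamma}\,\mathrm{Im}\,z . \tag{5}$$

In addition, for every $x$,

$$\Big\|x-\frac{i\mathcal Mx}{2\gamma}\Big\|^2=\|x\|^2+\frac{\mathrm{Im}\langle x|\mathcal M|x\rangle}{\gamma}+\frac{\|\mathcal Mx\|^2}{4\gamma^2}\le\frac{\|\mathcal Mx\|^2}{4\gamma^2},$$

which means that

$$\Big\|\mathcal M^{-1}-\frac{i}{2\gamma}\Big\|\le\frac1{2\gamma}. \tag{6}$$

The same proofs apply to $\mathcal M_Q$ and to its compression to any subspace.

Since $C^\dagger C=\sum_i\delta(\vec r-\vec r_i)$, an η wave function $\psi$ satisfies

$$\|C|\psi,\Psi_0\rangle\|^2=\int d^3r\,\rho(\vec r)\,|\psi(\vec r)|^2 . \tag{7}$$

The density $\rho(\vec r)$ is thus the only nuclear property needed in the last form of eq. (5).

For nuclear matter we can go one step further. As in [1], let the nucleons form a Fermi gas with $\rho=2k_F^3/3\pi^2$. The η is at rest and $E=-\kappa^2/2\mu<0$, the threshold being reached as a limit. Then

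$$U=-g\rho F,\qquad F=\langle\varphi|\mathcal M_Q^{-1}|\varphi\rangle,\qquad \varphi=\frac1{\sqrt{\rho\Omega}}\sum_{h<k_F,\,\sigma}d^\dagger_{\vec h\sigma}a_{\vec h\sigma}|\Psi_0\rangle ,$$

with $\|\varphi\|=1$. We take the one-hole states to be eigenstates of $D$ and $D^\dagger$, with $D=2\Lambda/\pi+k\cot\delta$ at $k^2=\xi^2h^2-\kappa^2$. This $k\cot\delta$ may contain medium effects in the other channels. On states with more holes we assume only eq. (3), so no three-body parameter has to be specified.

Acting on $\varphi$, the operator $C^\dagger$ either refills the hole, which $Q$ forbids, or creates a nucleon with $p>k_F$. Hence

$$\chi\equiv gQ(H_0-E)^{-1}C^\dagger\varphi=\frac{4\pi}{\sqrt\rho\,\Omega}\sum_{\vec p,\vec h,\sigma}\frac1\Delta\,a^\dagger_{\vec p\sigma}a_{\vec h\sigma}b^\dagger_{\vec h-\vec p}|\Psi_0\rangle,$$

$$\Delta=\kappa^2+\xi(p^2-h^2)+(1-\xi)(\vec p-\vec h)^2 . \tag{8}$$

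Now $\mathcal M_Q\varphi=D\varphi-C\chi$. We split $C=C_>+C_<$ according to whether the absorbed nucleon is above or below the Fermi surface. We write $\int_p=\int_{k_F<p<\Lambda}d^3p/(2\pi)^3$, and $\langle\cdots\rangle$ for the average over the Fermi sphere in $\vec h$.

The part $C_>$ returns to the original one-hole state. Together with $D$, it multiplies that state by

$$\mathsf M(h)=k\cot\delta+J(h),\qquad J(h)=\frac{2\Lambda}\pi-4\pi\int_p\frac1\Delta . \tag{9}$$

Thus $1/\mathsf M(h)$ is the Pauli-blocked ladder amplitude.

The part $C_<$ creates a second hole. Let $\psi_\sigma$ be the nucleon field restricted to the Fermi sphere, evaluated at the position of the η. Then

$$C_<^\dagger C_<=\sum_\sigma\psi_\sigma^\dagger\psi_\sigma=\rho-\sum_\sigma\psi_\sigma\psi^\dagger_\sigma .$$

The first term gives $\rho\|\chi\|^2$. In the second, $\psi_\sigma^\dagger$ refills the hole of $\chi$, which sums $1/\Delta$ coherently over $\vec h$ for one species. Therefore

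$$\sigma_2^2\equiv\|C_<\chi\|^2=(4\pi)^2\rho\int_p\Big[\langle\Delta^{-2}\rangle-\tfrac14\langle\Delta^{-1}\rangle^2\Big]. \tag{10}$$

Put $Q'=1-|\varphi\rangle\langle\varphi|$, $u=Q'\mathcal M_Q\varphi$ and $w=Q'\mathcal M_Q^\dagger\varphi$. Block inversion gives the identity

$$\frac1F=\langle\mathsf M\rangle-\langle w|(Q'\mathcal M_QQ')^{-1}|u\rangle . \tag{11}$$

The self-consistent dressing of the η and all other many-hole diagrams are contained in the last term.

The loop term of $\mathcal M_Q$ is Hermitian for $E<0$, so $u$ and $w$ have the same two-hole component. It follows that $\|u\|^2=\|w\|^2=\sigma_2^2+v$ and $\langle w|u\rangle=\sigma_2^2+v'$, where

$$v=\big\langle|\mathsf M-\langle\mathsf M\rangle|^2\big\rangle,\qquad v'=\big\langle(\mathsf M-\langle\mathsf M\rangle)^2\big\rangle .$$

Applying eq. (6) to eq. (11), we obtain

$$\boxed{\ \left|\frac1F-\langle\mathsf M\rangle+i\,\frac{\sigma_2^2+v'}{2\gamma}\right|\le\frac{\sigma_2^2+v}{2\gamma}\ } \tag{12}$$

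No expansion in the density or in the scattering length has been made. Increasing $\sigma_2^2$ gives a disc which contains the previous one, so an upper estimate suffices. The same is true of $v$ when $v'=v$.

It remains to evaluate the loops for $\Omega,\Lambda\to\infty$. Let $J'=\partial J/\partial\kappa^2=4\pi\int_p\Delta^{-2}$ and $\beta=1-2\xi$. In the exchange term of eq. (10) we use $\langle\Delta^{-1}\rangle\ge1/\langle\Delta\rangle=1/(p^2+c^2)$, with $c^2=\kappa^2+\frac35\beta k_F^2$. This gives

$$\sigma_2^2\le4\pi\rho\langle J'\rangle-\rho\left[\frac1c\arctan\frac c{k_F}+\frac{k_F}{k_F^2+c^2}\right]. \tag{13}$$

Loops of this kind are known from second-order calculations for an impurity in a Fermi gas [8]. We give the two cases needed, in units $k_F=1$.

At $\kappa=0$, the angular averages of $\Delta^{-1}$ and $\Delta^{-2}$ are

$$\frac1{2(1+\beta)ph}\ln\frac{(p+h)(p+\beta h)}{(p-h)(p-\beta h)}\qquad\text{and}\qquad\frac1{(p^2-h^2)(p^2-\beta^2h^2)} .$$

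Expanding in $h/p$ and using $\langle h^{2j}\rangle=3/(2j+3)$, we find

$$J(h)=\frac2\pi\Big[1-\sum_{j\ge1}\frac{1+\beta^{2j+1}}{1+\beta}\frac{h^{2j}}{4j^2-1}\Big],\qquad
\langle J'\rangle=\frac6\pi\sum_{j\ge0}\frac{1-\beta^{2j+2}}{(1-\beta^2)(2j+1)(2j+3)} . \tag{14}$$

For $\kappa>\xi$, we have $\Delta=(\vec p-\vec s)^2+\lambda^2$ with $\vec s=(1-\xi)\vec h$ and $\lambda^2=\kappa^2-\xi^2h^2>0$. Then

$$J=\frac1\pi\Big[1+\frac{1-s^2+\lambda^2}{4s}L+\lambda\Theta\Big],\qquad J'=\frac1{2\pi}\Big[\frac L{2s}+\frac\Theta\lambda\Big], \tag{15}$$

$$L=\ln\frac{(1+s)^2+\lambda^2}{(1-s)^2+\lambda^2},\qquad\Theta=\arctan\frac\lambda{1+s}+\arctan\frac\lambda{1-s}.$$

In this case $J$ decreases and $J'$ increases with $h$. Indeed, at fixed $s$ the defining integrals show that $J$ increases and $J'$ decreases with $\lambda$. At fixed $\lambda$, the excluded integrals over the Fermi sphere of the radially decreasing functions $\Delta^{-1}$ and $\Delta^{-2}$ decrease with $s$. Raising $h$ lowers $\lambda$ and raises $s$. Therefore $\langle J'\rangle\le J'(k_F)$, and $\langle J\rangle$ lies between $J(k_F)$ and $J(0)$.

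In both cases $J$ is monotonic. For $k\cot\delta=1/a+r_0k^2/2$ with real $r_0$, we have $v'=v$. The triangle inequality for standard deviations gives

$$\sqrt v\le\frac{J(0)-J(k_F)}2+\frac{|r_0|}2\,\xi^2k_F^2\sqrt{\frac{12}{175}} . \tag{16}$$

## 3. Results

We use $m=547.9$ MeV, $M=938.9$ MeV and $\rho_0=0.17$ fm⁻³. Then $k_F=1.360$ fm⁻¹ and $g\rho_0=120.2$ MeV/fm. All numbers below are direct evaluations of the formulae above.

**(a) Nuclear matter.** At $E=0$, eqs. (13) and (14) give

- $\langle J\rangle=0.692$ fm⁻¹ and $J(0)-J(k_F)=0.347$ fm⁻¹,
- $\langle J'\rangle=0.719$ fm,
- $\sigma_2^2\le1.536-0.227=1.309$ fm⁻².

At $E=-40$ MeV, eqs. (13) and (15) give

- $J(0)=1.164$ fm⁻¹ and $J(k_F)=0.993$ fm⁻¹, so that $\langle J\rangle=1.079\pm0.085$ fm⁻¹,
- $J'(k_F)=0.4765$ fm,
- $\sigma_2^2\le1.018-0.189=0.829$ fm⁻².

At this second energy we add the uncertainty of $\langle J\rangle$ to the radius in eq. (12).

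A disc $|1/F-z_0|\le R$ with $|z_0|>R$ corresponds to a disc for $U$ with centre $-g\rho z_0^*/(|z_0|^2-R^2)$ and radius $g\rho R/(|z_0|^2-R^2)$. Table 1 lists the results for the vacuum amplitude, with $\gamma=\mathrm{Im}\,a/|a|^2$.

*Table 1. Discs containing the exact potential at $\rho_0$. Ref. [1] quotes no effective range, so two values are shown. The last two inputs are taken from the tables of [10], keeping only the real part of $r_0$.*

| $a$ [fm] | $r_0$ [fm] | $E$ [MeV] | $\langle\mathsf M\rangle$ [fm⁻¹] | bound on $\sigma_2^2+v$ [fm⁻²] | centre [MeV] | radius [MeV] |
|---|---|---|---|---|---|---|
| $0.264+i0.245$ [1] | 0 | 0 | $2.727-i1.889$ | 1.339 | $-26.6-i21.8$ | 3.5 |
| $0.264+i0.245$ [1] | −4 | 0 | $2.426-i1.889$ | 1.402 | $-26.9-i25.0$ | 4.2 |
| $0.577+i0.216$ [9] | −2.81 | −40 | $3.385-i0.569$ | 0.861 | $-32.5-i12.7$ | 8.2 |
| $0.91+i0.27$ [10] | −1.33 | −40 | $2.461-i0.300$ | 0.846 | $-43.9-i30.5$ | 26.8 |

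For the chiral unitary scattering length, the exact depth lies between 22 and 32 MeV for both effective ranges. The absorption which broadens the levels also keeps the omitted diagrams small.

The radii measure the many-body error only, for a given kernel and without NN correlations. They grow as $\gamma$ decreases. In the last row the disc establishes an attraction of at least 17 MeV, but it is too wide to give a precise value.

**(b) Arbitrary nuclei.** Eqs. (5) and (7) give, for every real energy and every $\psi$,

$$|\langle\psi|U|\psi\rangle|^2\le\frac{2\pi}{\mu\gamma}\,\langle\psi|\rho|\psi\rangle\,\big|\mathrm{Im}\langle\psi|U|\psi\rangle\big| . \tag{17}$$

This holds with full NN correlations and without the local density approximation. By the first form of eq. (5), $1/\gamma$ may be replaced by the mean of $W^{-1}$ in the state $C|\psi,\Psi_0\rangle$. For a vacuum kernel, this is the inverse inelasticity averaged over the nucleon removal spectrum.

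The scattering length of [1] has $1/\gamma=0.53$ fm. At $\rho_0$, eq. (17) then gives $|U|^2/|\mathrm{Im}\,U|\le64$ MeV, and hence $|\mathrm{Re}\,U|\le32$ MeV. The potential $-54-i29$ MeV has $|U|^2/|\mathrm{Im}\,U|=130$ MeV.

No amount of η rescattering can therefore produce that potential from the threshold amplitude. It requires the mean of $W^{-1}$ to be at least 1.08 fm. In [1] this doubling can only come from the kernel, through its energy dependence and the medium effects in the pion and kaon channels.

**(c) Scattering lengths.** For an η at rest, with a plane wave of unit density, eq. (7) gives $\|\varphi\|^2=A$. The elastic amplitude is $T=-2\pi a_A/\mu_A$, where $\mu_A$ is the η nucleus reduced mass. Eq. (5) becomes

$$\boxed{\ \frac{|a_A|^2}{\mathrm{Im}\,a_A}\le A\,\frac{\mu_A}{\mu}\,\frac1\gamma\ } \tag{18}$$

The remark on the mean of $W^{-1}$ applies here too. For constant inelasticity, $1/\gamma=|a|^2/\mathrm{Im}\,a$. The coefficient cannot be improved, since the impulse approximation $a_A=A\mu_Aa/\mu$ saturates it in the weak-scattering limit. For ³He it is $A\mu_A/\mu=3.975$.

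All six η³He calculations collected in table 2 of [11] satisfy eq. (18) with the threshold value of $\gamma$, and several nearly saturate it. For example, the Faddeev–Yakubovsky result $a_A=2.23+i3.00$ fm for $a=0.57+i0.39$ fm [4] gives 4.66 fm on the left and 4.86 fm on the right.

Two analyses of the final-state interaction in $dp\to\eta\,{}^3$He give the following values. The last column neglects correlations between the errors.

| analysis | $\lvert\mathrm{Re}\,a_A\rvert$ [fm] | $\mathrm{Im}\,a_A$ [fm] | $\lvert a_A\rvert^2/\mathrm{Im}\,a_A$ [fm] |
|---|---|---|---|
| COSY-11 [12] | $2.9\pm0.6$ | $3.2\pm0.4$ | $5.8\pm1.1$ |
| Xie et al. [13] | $2.23\pm1.29$ | $4.89\pm0.57$ | $5.9\pm1.3$ |

The fits in [11] and [14] give larger ratios. All of these extractions depend on a description of the production amplitude. Accepting them, we find

$$1/\gamma\ \ge\ 1.47\pm0.27\ \text{fm}.$$

By contrast, $1/\gamma=0.53$ fm implies $|a_A|\le2.1$ fm, whatever the nuclear forces and the $N^*$-nucleus potential.

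The energy dependence of the chiral unitary model appears to make this conflict worse. The term linear in density in the fit of [2] corresponds to $|f|^2/\mathrm{Im}\,f\simeq0.56$, 0.31 and 0.13 fm at $E=0$, −20 and −50 MeV.

For constant inelasticity and $0.2\le\mathrm{Im}\,a\le0.3$ fm, our bound gives

$$|\mathrm{Re}\,a|\ge0.50\ \text{fm},$$

or 0.44 fm if the data are lowered by one standard deviation. Values near 0.5 fm were inferred earlier from first-order optical potentials [13,15], and related multiple-scattering formulae were given in [16]. Eq. (18) turns this indication into a limit for every Hamiltonian of the form (2). Within this class, a smaller $\mathrm{Re}\,a$ is possible only if the inelasticity sampled in helium is well below its free threshold value. A nuclear suppression of this kind was discussed in [17].

**(d) Bound states.** Let $\psi$ be normalized, and consider the strength function

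$$S(E)=-\frac1\pi\,\mathrm{Im}\,\langle\psi,\Psi_0|(E-H)^{-1}|\psi,\Psi_0\rangle$$

at $E=-B<0$. Here $G_0=(E-H_0)^{-1}$ is Hermitian and $(E-H)^{-1}=G_0+G_0TG_0$. With $\varphi=CG_0|\psi,\Psi_0\rangle$, eq. (5) gives $S\le2\|\varphi\|^2/\mu\gamma$.

We estimate eq. (7) in two ways. First, $\|G_0\|\le1/B$ gives $\|\varphi\|^2\le\rho_{\max}/B^2$. Second, with $\kappa_A=\sqrt{2\mu_AB}$, the Schwarz inequality gives

$$|G_0\psi(\vec r)|^2\le\int\frac{d^3q}{(2\pi)^3}\frac1{(B+q^2/2\mu_A)^2}=\frac{\mu_A^2}{2\pi\kappa_A},$$

so that $\|\varphi\|^2\le A\mu_A^2/2\pi\kappa_A$.

A Lorentzian peak of area $Z$ and full width $\Gamma$, on a non-negative background, has height at least $2Z/\pi\Gamma$. Therefore

$$\Gamma\ \ge\ Z\,\gamma\,\max\left\{\frac{\mu B^2}{\pi\rho_{\max}},\ \frac{2\mu\kappa_A}{A\mu_A^2}\right\}. \tag{19}$$

For $B=20$ MeV and $\rho_{\max}=\rho_0$, this is $12.6\,Z$ MeV with the threshold inelasticity of [1] and $2.0\,Z$ MeV with that of [10]. The two amplitudes have almost the same $\mathrm{Im}\,a$. The minimal width is set instead by $\mathrm{Im}\,a/|a|^2$, which helps to explain the spread of widths noted in [3].

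Eq. (19) does not prove that narrow levels exist. It shows that they need a small inelasticity, and the helium data exclude, within our assumptions, the large inelasticity behind the broad levels of [1,2].
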